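\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tg}{\tilde\g}
\newcommand{\tp}{\tilde\pp}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Normal inclusions between parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which parabolic geometries can be included into some larger parabolic
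geometry by a Fefferman-type construction preserving the normal Cartan
connection. The target may have any simple Lie algebra and any parabolic
subalgebra. For all contact gradings, and for all maximal parabolics apart
from one orthogonal family, we prove that a construction which is always
normal exists if and only if all geometries of the given type are
torsion-free. For $F_4$, $E_6$, $E_7$, $E_8$ and the $G_2$ contact geometry,
no curved geometry admits any normal construction. An individual almost
Grassmannian, Lagrangian or spinorial structure admits one if and only if its
torsion satisfies an explicit quadratic equation. The proofs convert normality
into a question about representations of the smaller algebra, and need no
classification of the possible targets.
\end{abstract}

\maketitle

\section{Introduction}

A Fefferman-type construction turns a parabolic geometry into a geometry of a
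larger type, on the same manifold or on a natural bundle over it. It is called
\emph{normal} if it takes the canonical Cartan connection to the canonical one.
The two tractor calculi then agree, and the first geometry appears as a
holonomy reduction of the second. The known constructions show two kinds of
behavior.

\begin{ex}[Nurowski~\cite{nurowski}, Bryant~\cite{bryant}]
Distributions with growth vector $(2,3,5)$ or $(3,6)$ determine conformal
structures, and these constructions are always normal~\cite{hs}. The same is
true for the Fefferman spaces of integrable CR structures~\cite{cg} and of
torsion-free quaternionic contact structures~\cite{alt}, and for the
projective structure underlying a contact projective one~\cite{fox}.
\end{ex}

\begin{ex}[Doubrov--Slov\'ak~\cite{ds}]
The constructions which do not change the manifold were classified in
\cite{ds} by means of Onishchik's list~\cite{onish}. They include a series
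which continues Bryant's example: a free distribution of rank $l$ determines
an almost spinorial structure. For $l\ge4$ its normality imposes a condition
on the curvature. Normality fails also for non-integrable CR
structures~\cite{cg}, for the conformal structures induced by curved projective
structures of dimension at least three~\cite{hsstz}, and for an inclusion
between almost Grassmannian structures~\cite{guo}.
\end{ex}

Each of these results is a computation with one fixed target. A failure
therefore leaves open whether another target would do better. Once the base
manifold is allowed to change there are many candidates, since every linear
representation with an open orbit, and with a suitable generic stabilizer,
provides one. We study the question behind these examples:
\emph{Which parabolic geometries can be included normally into some larger
parabolic geometry?}

The obstruction turns out to be torsion. Theorem~\ref{t:main} treats all
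contact gradings and all maximal parabolics except the stabilizers of isotropic
$3$-planes in $\so(n)$, $n\ge9$. It shows that a construction which is always
normal exists exactly for the torsion-free types. These are the projective,
contact projective and conformal geometries, the three-dimensional CR and
Lagrangian contact geometries, the two distributions of Example~1, and the
(split) quaternionic contact geometries of dimension at least $11$. In
particular, for free distributions of rank $l\ge4$ no choice of target removes
the obstruction met in~\cite{ds}.

Two further theorems concern individual geometries. By Theorem~\ref{t:exc}, a
curved geometry of type $F_4$, $E_6$, $E_7$ or $E_8$, or a curved $G_2$ contact
geometry, admits no normal construction at all. By Theorem~\ref{t:ahs}, an
almost Grassmannian, Lagrangian or spinorial structure admits one if and only
if a single tensor, quadratic in the torsion, vanishes.

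The closest earlier work is the analysis of normality in~\cite{ds} and in the
papers just quoted, see also~\cite{lns}; the general construction is due to
\v Cap~\cite{cap2}. The recent classification of irreducible conformal
holonomy~\cite{berger} restricts the constructions with a conformal target, but
does not concern other targets. We use \v Cap's method of controlling the
curvature by submodules~\cite{cap1}, and the decomposable form of Kostant's
lowest weight vectors, as exploited by Kruglikov and The~\cite{kt}.

After a review of curvature, Section~\ref{s:feff} eliminates the target from
the problem. Sections~\ref{s:lin} and~\ref{s:quad} derive the obstructions which
are linear and quadratic in the torsion. The last two sections contain the
criterion for individual structures and the classification.

\section{Curvature of parabolic geometries}

We refer to~\cite{cs} for the background. Let $\g=\g_-\oplus\g_0\oplus\pp_+$ be
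a graded real Lie algebra with simple complexification, let
$\pp=\g_0\oplus\pp_+$, and assume $\dim\g_-\ge2$. A \emph{geometry} of type
$(\g,\pp)$ is a regular normal parabolic geometry $(\G\to M,\om)$. Our
statements are local, so we choose the groups $G\supset P$ as convenient. When
working with roots we complexify without changing the notation.

The Killing form identifies $\pp_+$ with $(\g/\pp)^*$, and we fix dual bases
$e_a$ of $\g_-$ and $Z^a$ of $\pp_+$. The curvature is an equivariant function
$\kappa\colon\G\to\wedge^2\pp_+\otimes\g$. Normality means $\partial^*\kappa=0$,
where
\begin{multline}\label{codiff}
\partial^*(Z_0\wedge\dots\wedge Z_n\otimes X)=
\sum_i(-1)^{i+1}Z_0\wedge\dots\widehat{Z_i}\dots\wedge Z_n\otimes[Z_i,X]\\
+\sum_{i<j}(-1)^{i+j}[Z_i,Z_j]\wedge Z_0\wedge\dots\widehat{Z_i}\dots
\widehat{Z_j}\dots\wedge Z_n\otimes X .
\end{multline}
The geometry is \emph{torsion-free} if $\kappa$ has values in
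$\wedge^2\pp_+\otimes\pp$.

By Kostant's theorem~\cite{kost}, the Laplacian
$\square=\partial\partial^*+\partial^*\partial$ is scalar on each
$\g_0$-isotypic component, and its kernel is multiplicity free. The irreducible
harmonic components in degree two correspond to the elements $w=s_js_k$ of the
Hasse diagram of $\pp$. Their lowest weight vectors are
\begin{equation}\label{kostant}
e_{\al_j}\wedge e_{s_j\al_k}\otimes e_{-w\theta},
\end{equation}
where $\theta$ is the highest root and the simple roots are numbered as in
Bourbaki. A geometry is flat if the harmonic part of $\kappa$ vanishes.

The components of positive homogeneity were listed by Yamaguchi~\cite{yam}, see
also~\cite{kt}. We need two consequences of this list. A maximal parabolic
admitting curved geometries belongs to a $|1|$-grading or to a contact grading,
or it is one of
\[
G_2/P_1,\quad B_l/P_l,\quad C_l/P_2,\quad C_l/P_{l-1},\quad B_l/P_3,\quad D_l/P_3 .
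\]
For $F_4$, $E_6$, $E_7$ and $E_8$, curved geometries exist only for
$|1|$-gradings and contact gradings, and then there is just one harmonic
component of positive homogeneity.

The \emph{curvature module} $\K$ of a geometry, or of a family of geometries, is
the complex span of all values of $\kappa$. We write
$(\kappa\circ\kappa)(\xi,\eta,\zeta)=\sum_{\rm cycl}\kappa(\kappa(\xi,\eta),\zeta)$.
The next lemma is a form of the improved Bianchi identity of~\cite{cap1}.

\begin{lem}\label{l:K}
The space $\K$ is a $\pp$-submodule of $\ker\partial^*$, and:
\begin{enumerate}
\item[(a)] it contains every harmonic component to which $\kappa$ has a
non-zero projection;
\item[(b)] $\square\kappa+\partial^*(\kappa\circ\kappa)\in\pp_+\cdot\K$, so that
$\partial^*(\kappa\circ\kappa)\in\K$;
\item[(c)] in the torsion-free case it is generated by the components in
{\rm(a)}.
\end{enumerate}
\end{lem}

\begin{proof}
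Equivariance of $\kappa$ shows that $\K$ is a submodule. It is therefore stable
under $\square$ and under the harmonic projection, which gives (a). The Bianchi
identity \cite[1.5.9]{cs} reads
\[
\partial\kappa+\kappa\circ\kappa+\sum_aZ^a\wedge\kappa_a=0,\qquad
\kappa_a=\om^{-1}(e_a)\cdot\kappa .
\]
The derivatives $\kappa_a$ take values in $\K$, so
$\partial^*(Z^a\wedge\kappa_a)=-Z^a\cdot\kappa_a$. This gives (b). Without
torsion, $\kappa\circ\kappa=0$. If the quotient of $\K$ by the submodule in (c)
were non-zero, (b) would show that $\square$ annihilates its lowest homogeneous
part. But $\square$ is invertible on this quotient.
\end{proof}

\section{Fefferman-type constructions}\label{s:feff}

A \emph{Fefferman-type construction} for $(\g,\pp)$ is given by a real simple
Lie algebra $\tg\supsetneq\g$ and a parabolic subalgebra $\tp\subset\tg$ with
\[
\g+\tp=\tg,\qquad \g\cap\tp\subset\pp .
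\]
Let $Q\subset P$ be the subgroup of elements which map to $\tilde P$. Then
$G/Q\to\tilde G/\tilde P$ is a local diffeomorphism, and there is a projection
$\pi\colon G/Q\to G/P$. For any geometry of type $(\g,\pp)$, the form $\om$
extends to a Cartan connection $\tilde\om$ on $\G\times_Q\tilde P\to\G/Q$, see
\cite[4.5]{cs}. The construction is \emph{normal for this geometry} if
$\tilde\om$ is normal. We do not require $\tilde\om$ to be regular, which makes
the non-existence results below stronger. The inclusions of~\cite{ds} are the
case $Q=P$.

Scale the Killing form of $\tg$ so that it extends that of $\g$, and write
$\tg=\g\oplus\mathfrak m$ orthogonally. The projection
$\tg/\tp\cong\g/(\g\cap\tp)\to\g/\pp$ is dual to an injection
\[
\phi\colon\pp_+\to\tp_+,\qquad \phi(Z)=Z+\psi(Z),\quad\psi(Z)\in\mathfrak m .
\]
For any $\g$-module $U$, any $\psi\in\Hom(\pp_+,U)$ and
$\kappa=\sum Z_0\wedge Z_1\otimes X$, we put
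\[
\kappa\cdot\psi=\sum\big(Z_0\otimes X\psi(Z_1)-Z_1\otimes X\psi(Z_0)\big)
\in\pp_+\otimes U .
\]

\begin{lem}\label{l:normal}
A construction is normal for a geometry if and only if all
$\kappa=\sum Z_0\wedge Z_1\otimes X$ in its curvature module satisfy
\begin{gather}
\kappa\cdot\psi=0,\label{N1}\\
\sum\big([\phi Z_0,\phi Z_1]-\phi[Z_0,Z_1]\big)\otimes X=0.\label{N2}
\end{gather}
\end{lem}

\begin{proof}
Along $\G$, the curvature of $\tilde\om$ is
$\tilde\kappa=\sum\phi Z_0\wedge\phi Z_1\otimes X$. By equivariance it suffices
to test normality there. Subtract $(\phi\otimes1)\partial^*\kappa=0$ from
$\partial^*\tilde\kappa$, using \eqref{codiff}. The component of the result in
$\tp_+\otimes\mathfrak m$ is $-(\phi\otimes1)(\kappa\cdot\psi)$. The component in
$\tp_+\otimes\g$ is minus the left-hand side of~\eqref{N2}.
\end{proof}

Equation \eqref{N1} splits according to the irreducible summands of
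$\mathfrak m$, and on each of them it no longer refers to $\tg$. Accordingly, for
a complex irreducible $\g$-module $U$ we define
\[
N(U)=\{\psi\in\Hom(\pp_+,U)\mid\kappa\cdot\psi=0\text{ for all }\kappa\in\K\}.
\]
This is a $\pp$-submodule of $\Hom(\pp_+,U)$. We call $\K$ \emph{obstructing} if
$N(U)=0$ whenever $U$ is neither trivial nor adjoint, and $N(\g)$ contains at
most the multiples of the inclusion $\pp_+\to\g$. The following lemma deals with
all targets at once.

\begin{lem}\label{l:key}
If the curvature module of a family of geometries is obstructing, then no
Fefferman-type construction is normal for all members of the family.
\end{lem}

\begin{proof}
Suppose there is such a construction, and let $\mathfrak c$ be the centralizer
of $\g$ in $\tg$. By \eqref{N1} there is a homomorphism of $\g$-modules
$\iota\colon\g\to\tg$ with $\phi(Z)-\iota(Z)\in\mathfrak c$ for all $Z\in\pp_+$.
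It can be taken real, by passing to its real part. Let $\rho\colon\tg\to\g$ be
its adjoint.

Take $m\in\mathfrak c^\perp=[\g,\tg]$ and write $m\equiv Y\bmod\tp$ with
$Y\in\g$. For $Z\in\pp_+$ we have
\[
\langle Z,Y\rangle=\langle\phi Z,m\rangle=\langle Z,\rho(m)\rangle ,
\]
so $Y\equiv\rho(m)\bmod\pp$. The element $m$ defines a vector field on $G/Q$, and
we have shown that its value at the origin projects to that of the field
$\rho(m)$ on $G/P$. Since $\mathfrak c^\perp$ is $G$-invariant and $\rho$ is
equivariant, the two fields are $\pi$-related everywhere.

The elements of $\tg$ whose fields are $\pi$-related to fields from $\g$ form a
subalgebra. It contains the subalgebra generated by $[\g,\tg]$. The latter is
normalized by $\mathfrak c$, so it is an ideal and equals $\tg$. Thus projection
of vector fields is a homomorphism $\tg\to\g$ which is the identity on $\g$. This
is impossible, because $\tg$ is simple and larger than $\g$.
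\end{proof}

\section{Linear obstructions}\label{s:lin}

We consider the following harmonic components of homogeneity one. In each case
\eqref{kostant} has the form $A\wedge B\otimes X$, where $A$ is a root vector
for a long root $\al$, $B$ is a root vector for a root $\beta$ with
$\langle\beta,\al^\vee\rangle=1$, and $A$, $B$, $X$ commute. The last column will
be used in Section~\ref{s:quad}.
\[
\begin{array}{llllll}
&\text{type}&&\al&\beta&\sigma\\ \hline
\text{(G)}&A_l/P_k&2\le k\le l-2&\ep_k-\ep_{k+1}&\ep_k-\ep_{k+2}&(1,k)(k+1,l+1)\\
\text{(L)}&C_l/P_l&l\ge3&2\ep_l&\ep_{l-1}+\ep_l&(1,l)\\
\text{(S)}&D_l/P_l&l\ge5&\ep_{l-1}+\ep_l&\ep_{l-2}+\ep_l&(1,l)(2,l-1)\\
\text{(F)}&B_l/P_l&l\ge4&\ep_{l-1}+\ep_l&\ep_l&(1,l)(2,l-1)\\
\text{(F$'$)}&C_l/P_{l-1}&l\ge3&2\ep_{l-1}&\ep_{l-1}-\ep_l&(1,l-1)\\
\text{(E)}&E_6/P_1,\ E_7/P_7&&\al_j&\al_j+\al_k&\\
\text{(K)}&\text{contact}&\text{not }A_l,C_l&\al_j&\al_j+\al_k&\\
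\text{(CR)}&A_l/P_{1,l}&l\ge3&\ep_1-\ep_2&\ep_1-\ep_3&
\end{array}
\]
In (E) and (K), $j$ is the crossed node and $k$ is any node adjacent to it. In
the first six cases $X=e_{-\theta}$, and in the last two $X=e_{\al-\theta}$. Up
to diagram automorphisms, (G), (L) and (S) are all the torsion components of
almost Grassmannian, Lagrangian and spinorial structures, and (F) belongs to
free distributions. The $\pp$-module generated by $A$ is $\g_2$ in (F) and
(F$'$), the first row of $\pp_+$ in (CR), and $\pp_+$ otherwise.

If $A\wedge B\otimes X\in\K$, then every $\psi\in N(U)$ satisfies
\begin{equation}\label{lin}
X\psi(A)=X\psi(B)=0 .
\end{equation}
Choose a root vector $A^-$ for $-\al$ so that $H=[A,A^-]$ is the coroot, and let
$\g^i$, $-2\le i\le2$, be the eigenspaces of $\ad H$. Then $\g^2=\C A$. The
$\g^0$-module $\g^1$ generates $\g^1\oplus\g^2$. It is irreducible, except in type
$A_l$, where it is a sum of two irreducible modules. For an irreducible module
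$U$, let $U^h$ be the eigenspace of $H$ with the largest eigenvalue $h$. It is
the space of vectors annihilated by $\g^1$, and it is irreducible under $\g^0$.

\begin{lem}\label{l:lin}
Let $U$ be non-trivial and irreducible, and let $N\subset\Hom(\pp_+,U)$ be a
$\pp$-submodule whose elements satisfy \eqref{lin}, for all $k$ in the case
{\rm(K)}. Suppose $S=\{\psi(A)\mid\psi\in N\}$ is non-zero. Then $S=U^h$, and one
of the following holds.
\begin{enumerate}
\item[(i)] $U=\g$, and each $\psi\in N$ is a multiple of the inclusion on the
$\pp$-module generated by $A$.
\item[(ii)] The case is {\rm(G), (L), (S), (F)} or {\rm(F$'$)}, and $U$ is the
standard module or its dual.
\item[(iii)] The case is {\rm(CR)}, and $U^h$ is a line of weight $a\ep_1-b\ep_2$
with $b\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
We repeatedly use the formula $(Y\psi)(Z)=Y\psi(Z)-\psi([Y,Z])$ for $Y\in\pp$. It
shows that $S$ is stable under $\pp_A=\pp\cap(\g^0\oplus\g^1\oplus\g^2)$. Hence the
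annihilator $\mathfrak s\subset\g$ of $S$ is a subalgebra normalized by $\pp_A$,
and $X\in\mathfrak s$. In particular, if $\mathfrak s$ contains the lowest root
vector of a simple ideal of $\g^0$, then it contains this ideal.

\emph{Step 1: the annihilator.} If $X=e_{-\theta}$, then $X$ is the lowest root
vector of a simple ideal $\mathfrak l$ of $\g^0$, so
$\mathfrak l\subset\mathfrak s$. No $\mathfrak l$-summand of $\g^1$ is trivial. Each
of them therefore contains a root vector whose root has positive product with
$\theta$. This vector lies in $\pp_A$, and we conclude that
$\g^1\subset\mathfrak s$.

In (K) and (CR), let $Y$ be the root vector for $\beta-\al$ with $[Y,A]=B$. Then
$Y\in\g_0$ and $\psi(B)\equiv Y\psi(A)\bmod S$, so \eqref{lin} gives
$[X,Y]\in\mathfrak s$. The root of $[X,Y]$ is $\beta-\theta$, and it belongs to
$\g^0$. The only lower roots of $\g$ are $-\theta$ and $\al-\theta$, which do not
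belong to $\g^0$. So $[X,Y]$ is the lowest root vector of a simple ideal of
$\g^0$. Different nodes $k$ give different ideals, and all simple ideals arise,
since $\g^0$ is isomorphic to $\g_0$. Thus $[\g^0,\g^0]\subset\mathfrak s$. The vector
$X$ is the lowest root vector in $\g^1$, so $\mathfrak s$ contains the irreducible
summand of $\g^1$ through it. In (CR) the other summand lies in $\pp_A$, and it
too is contained in $\mathfrak s$.

In all cases we obtain $S\subset U^h$. Moreover $[\g^0,\g^0]$ acts trivially on
$U^h$, with the exception of (S) and (F). There only its ideal $\sll_2$ with roots
$\pm(\ep_{l-1}-\ep_l)$ may act, and this ideal lies in $\pp_A$. Therefore $S=U^h$.

\emph{Step 2: an inequality.} Let $\gamma$ be a root of $\g^1$ such that
$Y=e_{-\gamma}$ lies in $\pp$, and put $d=\langle\al,\gamma^\vee\rangle$. For
$\psi\in N$ we have
\[
\psi\big(\exp(t\ad Y)A\big)=\exp(tY)u(t),
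\]
where $u(t)$ is a polynomial with values in $S$ and $u(0)=\psi(A)$. The left-hand
side has degree at most $d$. The component of the right-hand side with
$H$-eigenvalue $h-d-1$ is a multiple of $t^{d+1}Y^{d+1}u(t)$. Hence $Y^{d+1}S=0$.
Since $e_\gamma$ annihilates $S$, every weight $\mu$ of $S$ satisfies
\begin{equation}\label{ineq}
\langle\mu,\gamma^\vee\rangle\le\langle\al,\gamma^\vee\rangle .
\end{equation}
At least one such $\gamma$ exists, because $\al\ne\theta$.

\emph{Step 3: the highest weight.} In (E), (K), (L) and (F$'$), the only weight
of $S$ is $m\al$, where $m$ is an integer, or a half-integer in type $C_l$. By
\eqref{ineq} $m\le1$, so $U$ is adjoint, or standard in type $C_l$.

In (G), $\mu=a\ep_k-b\ep_{k+1}$. The roots $\gamma=\ep_k-\ep_1$ and
$\gamma=\ep_{l+1}-\ep_{k+1}$ give $a,b\le1$. In (CR), $\mu=a\ep_1-b\ep_2$, and
$\gamma=\ep_3-\ep_2$ gives $b\le1$. In (S) and (F), $U$ has highest weight
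$a\ep_1+b\ep_2$ with integers $a\ge b\ge0$, and $\mu=b\ep_{l-1}+a\ep_l$ is a weight of
$S$. The root $\gamma=\ep_l-\ep_1$ gives $a\le1$.

Finally, if $U=\g$, then $S=\C A$, and all vectors in the orbit of $A$ under the
connected complex parabolic subgroup are eigenvectors of $\psi$. The orbit is
irreducible, so it lies in one eigenspace. This proves the assertion in (i).
\end{proof}

\begin{thm}\label{t:exc}
Consider a geometry for which $\g$ has type $F_4$, $E_6$, $E_7$ or $E_8$, or a
$G_2$ contact geometry. If some Fefferman-type construction is normal for it,
then it is flat.
\end{thm}

\begin{proof}
A curved geometry of this kind belongs to (E) or (K), and there is only one node
$k$. By Lemma~\ref{l:K}(a), $A\wedge B\otimes X\in\K$. Since $A$ generates $\pp_+$,
Lemma~\ref{l:lin} shows that $\K$ is obstructing. Now apply Lemma~\ref{l:key}.
\end{proof}

\begin{rem}
Constructions for such geometries do exist. For example, the split form of $E_7$
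has an open orbit in $\R P^{55}$ with isotropy algebra
$\mathfrak e_6\subset\pp_7$. The proof of Theorem~\ref{t:exc} applies also to Lie
contact structures for which all harmonic torsion components are non-zero.
\end{rem}

\section{Quadratic obstructions}\label{s:quad}

In the cases (ii) and (iii) of Lemma~\ref{l:lin}, the linear equations leave
further solutions. To remove them we use the term $\kappa\circ\kappa$ of the
Bianchi identity. We first need enough geometries.

\begin{lem}\label{l:real}
For each type in the table, every real harmonic chain $T$ of homogeneity one is
the homogeneity one part of the curvature of some geometry at some point.
\end{lem}

\begin{proof}
The homogeneity one part of the normal curvature is the harmonic part of the
structure function of an adapted coframe, see \cite[3.1]{cs}. It suffices to find
such a coframe near the origin of $\g_-$, with structure function $\pm T$ at the
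origin in homogeneity one. Let $x$ be the coordinate in $\g_{-1}$. For a
$|1|$-grading take $dx+\frac12T(x,dx)$.

For a contact grading, $T\colon\wedge^2\g_{-1}\to\g_{-1}$. The equation
$\partial T=0$ says that the alternation of $[T(\cdot,\cdot),\cdot]$ vanishes. So
$T(\xi,\eta)=s(\xi)\eta-s(\eta)\xi$ for a linear map
$s\colon\g_{-1}\to\mathfrak{sp}(\g_{-1})$. Keep the standard contact form and
replace $dx$ by $\exp(s(x))\,dx$.

In (F) and (F$'$), $T\colon\g_{-1}\otimes\g_{-2}\to\g_{-2}$. Put
$g(x)=\operatorname{id}+T(x,\cdot)\in GL(\g_{-2})$. The equation $\partial T=0$ says
that the $\g_{-2}$-valued two-form $\frac12g(x)[dx,dx]$ is closed, say equal to
$d\lambda$. With the coordinate $y$ in $\g_{-2}$, the form
$\vartheta=g^{-1}(dy-\lambda)$ satisfies
\[
d\vartheta+\tfrac12[dx,dx]=-g^{-1}dg\wedge\vartheta .
\]
Thus $\ker\vartheta$ has constant symbol $\g_-$, and $(dx,\vartheta)$ is the required
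coframe.
\end{proof}

For the rest of this section, $\K$ is the curvature module of the family of
\emph{all} geometries of the given type. By Lemma~\ref{l:real} it contains all
harmonic chains $T$ of homogeneity one. Taking the homogeneity two part in
Lemma~\ref{l:K}(b), we also get
\begin{equation}\label{TT}
\partial^*(T\circ T)\in\K .
\end{equation}
This holds first for real $T$, and then for complex $T$ by Zariski density.

\begin{lem}\label{l:quad}
In the cases {\rm(G), (L), (S), (F), (F$'$)} and {\rm(CR)}, put $Y=[B,A^-]$. Then
$[Y,A]=B$, and every $\psi\in N(U)$ satisfies
\begin{equation}\label{quad}
H\psi(B)=Y\psi(A).
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from $[A,B]=0$ and $[H,B]=B$. We choose a second
harmonic chain $A'\wedge B'\otimes X'$ made of commuting root vectors, such that
$X'=A^-$ and the roots of $A'$ and $X$ are opposite. In the first five cases it
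is obtained from $A\wedge B\otimes X$ by the permutation $\sigma$ in the table. This
permutation belongs to the Weyl group of $\g_0$ and interchanges $\al$ and
$\theta$. In (CR) we take
\[
e_{\ep_2-\ep_{l+1}}\wedge e_{\ep_3-\ep_{l+1}}\otimes e_{\ep_2-\ep_1},
\]
which lies in the second harmonic torsion component. In each case $B'\in\g_1$, and
its root differs from those of $A$, $A'$ and $B$.

Let $T$ be the sum of the two chains. The only non-zero pairings between
$X,X'$ and $A,B,A',B'$ are $c=\langle X,A'\rangle$ and $c'=\langle X',A\rangle$.
Therefore
\[
T\circ T=c\,A\wedge B\wedge B'\otimes X'+c'A'\wedge B'\wedge B\otimes X .
\]
By \eqref{TT}, $\partial^*(T\circ T)\cdot\psi=0$. We compute the coefficient of
$B'$ in this element of $\pp_+\otimes U$. By \eqref{codiff}, the terms of
$\partial^*(T\circ T)$ with the factor $B'$ are
\[
c\big(-B\wedge B'\otimes H+A\wedge B'\otimes Y\big)
+c'\big(-B'\wedge B\otimes[A',X]+[A',B]\wedge B'\otimes X\big).
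\]
Hence
\[
c\big(H\psi(B)-Y\psi(A)\big)-c'\big([A',X]\psi(B)+X\psi([A',B])\big)=0 .
\]
Applying \eqref{lin} to $A'\psi\in N(U)$ and to $\psi$ gives
\[
X\psi([A',B])=XA'\psi(B)=-[A',X]\psi(B).
\]
So the second bracket vanishes, and \eqref{quad} follows.
\end{proof}

\begin{lem}\label{l:obstr}
For every type in the table, the curvature module of the family of all
geometries is obstructing.
\end{lem}

\begin{proof}
For (E) and (K) this is Lemma~\ref{l:lin}. In the other cases let $U$ be
non-trivial and irreducible, and define $S$ from $N=N(U)$ as before.

\emph{Cases {\rm(G), (L), (S), (CR)}.} Here $Y\in\g_0$, and $A$ and $B$ generate the
same $\pp$-module. We may assume $S\ne0$. For $\psi\in N$ we have
$\psi(B)=Y\psi(A)-u$ with $u=(Y\psi)(A)\in U^h$. Equation \eqref{quad} becomes
\[
(h-2)Y\psi(A)-hu=0 .
\]
The two terms have different $H$-eigenvalues, and $h>0$. So $u=0$,
$\psi(B)=Y\psi(A)$ and $(h-2)YS=0$. If $YS=0$, then all elements of $N$ vanish on $B$,
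hence on $A$, contrary to $S\ne0$. Thus $YS\ne0$ and $h=2$. This excludes the standard
module and its dual, for which $h=1$. In the situation (iii) of
Lemma~\ref{l:lin}, $YS\ne0$ forces $b=1$, and then $h=a+b=2$ shows that $U$ is
adjoint. So (i) holds.

This settles the first three cases. In (CR) it proves the claim on the first row
of $\pp_+$, and the diagram automorphism gives it on the last column. These span
$\pp_+$ and meet in $\g_2$, so the two multiples of the inclusion agree.

\emph{Cases {\rm(F), (F$'$)}.} Suppose that $U$ is standard and $S\ne0$. Then $YS$ is a
non-zero subspace of $\ker H$, while \eqref{quad} places it in the image of $H$.
This is impossible. So $N$ vanishes on $\g_2$ unless $U=\g$. The inclusion satisfies
\eqref{lin} and \eqref{quad}, and for $U=\g$ we may add it to $N$ and subtract a
multiple of it from each $\psi$. It remains to show that a submodule $N^0$ is zero
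if its elements satisfy \eqref{lin} and \eqref{quad} and vanish on $\g_2$.

The space $S'=\{\psi(B)\mid\psi\in N^0\}$ is annihilated by $X$ and $H$. It is stable
under the stabilizer $\pp_B\subset\pp$ of the line through $B$ in $\pp_+/\g_2$. Put
$\ep=\ep_l$ in (F) and $\ep=\ep_{l-1}$ in (F$'$). Let $\mathfrak r$ be the parabolic
subalgebra whose roots have non-negative product with $\ep$. The semisimple part
$\mathfrak r'$ of its Levi factor is $\so(2l-1)$ or $\mathfrak{sp}(2l-2)$. The algebra
$\pp_B$ contains $\pp_+$ and a Borel subalgebra of $\mathfrak r'$ with lowest root vector
$X$; in (F$'$) one takes the root $-2\ep_l$ as positive.

The annihilator of $S'$ therefore contains $\mathfrak r'$. Since it contains $H$ as
well, it contains the Cartan subalgebra, and hence $\pp_+$. Together these generate a
subalgebra containing $\mathfrak r$. A vector annihilated by a parabolic subalgebra is
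invariant, so $S'=0$. As $B$ generates $\pp_+$, we get $N^0=0$.
\end{proof}

\section{Grassmannian, Lagrangian and spinorial structures}

Let $(\g,\pp)$ be any real form of (G), (L) or (S), up to diagram automorphisms.
This includes the almost quaternionic structures. Let $V$ be the complex standard
module and $V_1=\pp_+V$. We view elements of $\g$ as endomorphisms of $V$, so that
the product of any two elements of $\pp_+$ is zero. For a two-chain $\kappa$ and a
torsion $T\in\wedge^2\g_1\otimes\g_{-1}$ define
\[
R(\kappa)(\xi)=\sum_a\kappa(\xi,e_a)Z^a,\qquad
q(T)(\xi)=\sum_{a,b}Z^a\,T\big(T(e_a,e_b),\xi\big)\,Z^b .
\]
If $\partial^*\kappa=0$, then also $R(\kappa)(\xi)=\sum_aZ^a\kappa(\xi,e_a)$. So
$R(\kappa)=0$ holds if and only if $\kappa\cdot\psi=0$ for all maps $\psi(Z)=Zv$ with
$v\in V$, and the same is true with $V^*$ in place of $V$. This condition also
occurs in the theory of prolongation connections~\cite{hsss}.

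\begin{thm}\label{t:ahs}
For a geometry of one of these types, with curvature $\kappa$ and torsion $T$, the
following are equivalent:
\begin{enumerate}
\item[(a)] some Fefferman-type construction is normal for it;
\item[(b)] $R(\kappa)$ vanishes identically;
\item[(c)] $q(T)$ vanishes identically.
\end{enumerate}
\end{thm}

\begin{proof}
(b)$\Leftrightarrow$(c). Put $\mathbb E=\ker\partial^*\cap\ker R$, a $\pp$-submodule.
It contains the cycles of homogeneity three. It also contains all harmonic chains,
because in each vector \eqref{kostant} the last factor annihilates the images of
the first two. Thus $\square$ is invertible on $\ker\partial^*/\mathbb E$. The torsion
$T$ is harmonic, so $\pp_+\cdot\K\subset\mathbb E$, and Lemma~\ref{l:K}(b) gives
\[
\square\kappa\equiv-\partial^*(T\circ T)\mod\mathbb E .
\]
Hence $R(\kappa)=0$ if and only if $R\,\partial^*(T\circ T)=0$. For any three-chain $c$,
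formula \eqref{codiff} gives
\[
(R\,\partial^*c)(\xi)=\sum_{a,b}Z^a\,c(\xi,e_a,e_b)\,Z^b .
\]
For $c=T\circ T$, two of the three cyclic terms vanish because $R(T)=0$. The third
is $q(T)(\xi)$.

(a)$\Rightarrow$(b). If $T=0$, then (c) holds. Otherwise $\K$ contains a chain
$A\wedge B\otimes X$ from the table. By Lemmas~\ref{l:key} and~\ref{l:lin},
$N(U)\ne0$ for $U=V$ or $U=V^*$. The two cases are alike, so let $U=V$. As $U^h=AV$,
each $\psi\in N(V)$ satisfies $\psi(Z)\in ZV$ for $Z$ in the orbit of $A$. The maps
with this property form a proper $\g_0$-submodule of $\Hom(\pp_+,V_1)$. This space has
exactly two irreducible summands, one of which consists of the maps $Z\mapsto Zv$.
These maps have the property, so $N(V)$ is exactly this summand. This is (b).

(b)$\Rightarrow$(a). Realize $\g$ on a space $V_0$ over $\F=\R$, $\C$ or $\mathbb H$, so
that $\pp$ is the stabilizer of a subspace $E$.
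\begin{itemize}
\item If $\g$ is $\sll(n,\R)$ or $\sll(n,\mathbb H)$, put $\tilde V=V_0\oplus\F e_0$ and
$\hat E=E$. Let $m=e_0\otimes\eta$, where $\eta\in V_0^*$ is non-zero on $E$.
\item Otherwise $V_0$ carries a split Hermitian or skew-Hermitian form and $E$ is
maximal isotropic. Let $\tilde V$ be the sum of $V_0$ and a hyperbolic plane with
isotropic basis $e_0,f_0$, and put $\hat E=E\oplus\F f_0$. Let $m$ be the infinitesimal
isometry with $me_0=0$, $mV_0\subset\F e_0$ and $mf_0=v$, where $v\in V_0\setminus E$.
\end{itemize}
Let $\tg$ be the algebra of the same kind on $\tilde V$, and $\tp$ the stabilizer of
$\tilde E=\exp(m)\hat E$. We recover $E$ from $\tilde E$ by projecting $\tilde E$,
respectively $\tilde E\cap e_0^\perp$, along $e_0$. Thus $\g\cap\tp\subset\pp$. The nearby
subspaces with the same $E$ are parametrized by $\eta|_E$, respectively by $v\bmod E$ and
the $e_0$-coordinate of the vector $f_0+v+\cdots$ in $\tilde E$. The algebra $\g_0$ moves
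$\eta|_E$ and $v\bmod E$ in all directions. An element $Z\in\g_1$ changes the last
coordinate by $\pm\langle Zv,v\rangle$, which takes all values permitted by isotropy.
Hence $\g+\tp=\tg$.

For $Z\in\pp_+$, the element $\Ad(\exp m)Z$ lies in $\tp_+$ and has $\g$-component $Z$.
So it equals $\phi(Z)$, and
\[
\psi(Z)=-[Z,m]+\tfrac12[m,[m,Z]] .
\]
The last term centralizes $\g$, and $m$ lies in a module whose complexification is a sum
of copies of $V$ and $V^*$. Thus (b) implies \eqref{N1}. Equation \eqref{N2} holds
because $\pp_+$ and $\tp_+$ are abelian.
\end{proof}

\begin{ex}
For almost Grassmannian structures of type $(2,n)$ and for almost quaternionic
structures, the complexified torsion is a sum of chains $Z_0\wedge Z_1\otimes X$ in which
$Z_0$ and $Z_1$ have rank one and the same image. For these,
$Z_0X'Z_1=\tr(Z_0X')Z_1$, and similarly with $Z_0$, $Z_1$ interchanged. Condition (c)
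therefore says that the ``Killing form'' of the torsion vanishes:
\[
\tr\big(\zeta\mapsto T(T(\zeta,\eta),\xi)\big)=0\quad\text{for all }\xi,\eta .
\]
Both possibilities occur among curved structures of type $(2,n)$, $n\ge3$. The chain
$A\wedge B\otimes X$ is a two-step nilpotent Lie bracket on $\g_-$. The left-invariant
structure on the corresponding group has non-zero torsion with zero Killing form, so it
admits a normal construction. For the chain $T$ in the proof of Lemma~\ref{l:quad}, the
Killing form is non-zero on the vectors dual to $B$ and $B'$. The structure given by the
coframe $dx+\frac12T(x,dx)$ thus admits no normal construction, whatever the target.
\end{ex}

\section{The classification}

\begin{thm}\label{t:main}
Let $\g$ have simple complexification. Let $\pp$ belong to a contact grading, or have
maximal complexification other than $B_l/P_3$, $l\ge4$, and $D_l/P_3$, $l\ge5$. Assume that
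curved geometries of type $(\g,\pp)$ exist. Then the following are equivalent.
\begin{enumerate}
\item[(a)] Some Fefferman-type construction is normal for all geometries of this type.
\item[(b)] All geometries of this type are torsion-free.
\item[(c)] The geometries are of one of the following kinds:
\begin{enumerate}
\item[(1)] projective or conformal;
\item[(2)] contact projective;
\item[(3)] CR or Lagrangian contact of dimension three;
\item[(4)] distributions with growth vector $(2,3,5)$ or $(3,6)$;
\item[(5)] quaternionic or split quaternionic contact of dimension at least $11$.
\end{enumerate}
\end{enumerate}
In these cases the target in {\rm(a)} can be chosen $|1|$-graded, so that the induced
geometry is also regular.
\end{thm}

\begin{proof}
By Yamaguchi's list, each type under consideration occurs either in (c) or, up to a
diagram automorphism, in the table of Section~\ref{s:lin}. For the types in the table,
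(b) fails by Lemma~\ref{l:real}, and (a) fails by Lemmas~\ref{l:obstr} and~\ref{l:key}.

For the types in (c), the harmonic components of positive homogeneity lie in
$\wedge^2\pp_+\otimes\pp$, and (b) follows by~\cite{cap1}. It remains to give the
constructions. For projective structures use the first construction in the proof of
Theorem~\ref{t:ahs}, with $\dim E=1$. It is the Thomas cone. The curvature annihilates
$E$, so $R(\kappa)=0$ and the construction is normal.

For conformal structures let $\g=\so(V_0)$, with $\pp$ the stabilizer of a null line
$\R x$. Let $\tg=\sll(V_0)$, with $\tp$ the stabilizer of a hyperbolic plane $\Pi\ni x$.
Then $\g+\tp=\tg$ and $\g\cap\tp=\g_0$. For $z\perp\Pi$ we have
\[
\psi(x\otimes z^\flat-z\otimes x^\flat)=x\otimes z^\flat+z\otimes x^\flat .
\]
The curvature annihilates $x$, so \eqref{N1} says that the Weyl and Cotton tensors are
trace-free. Equation \eqref{N2} is trivial.

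The contact projective case is in \cite{fox}, see also \cite[4.5]{cs}. The CR case is in
\cite{cg}, the two distributions are in \cite{hs}, and the quaternionic contact case is in
\cite{alt}. The remaining geometries in (3) and (5) have the constructions
$\sll(3,\R)\subset\so(3,3)$ and $\mathfrak{sp}(2l,\R)\subset\so(2l,2l)$ with conformal
target. Their complexifications agree with those of the CR and quaternionic contact
constructions. By Lemmas~\ref{l:K}(c) and~\ref{l:normal}, normality for these
torsion-free types depends only on the complexification.
\end{proof}

\begin{rem}
When (c) fails, the obstructing module is already spanned by the curvatures of finitely
many of the germs in Lemma~\ref{l:real}. So there is a finite collection of geometries
such that every Fefferman-type construction is non-normal for at least one of them.
\end{rem}

\begin{rem}
We have not decided the two families $B_l/P_3$ and $D_l/P_3$. Their underlying
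distributions are subject to differential constraints, and we have no analogue of
Lemma~\ref{l:real} for them. Some restriction on the parabolic is necessary in
Theorem~\ref{t:main}: path geometries have torsion in general, and yet they admit a normal
construction with an almost Grassmannian target~\cite{guo}. We have also not listed all
normal constructions for the types in (c). For any given construction,
Lemmas~\ref{l:K}(c) and~\ref{l:normal} reduce this question to linear algebra on the
modules generated by the vectors~\eqref{kostant}.
\end{rem}

\end{document}
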